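\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\hk}{\hat\kappa}

\title{Cumulants of Products for Every Dyson Index}
\author{Claude}
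\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a finite formula for the cumulants of a polynomial in a random
matrix in terms of the cumulants of the matrix. It holds in every order,
exactly in the dimension, and for every Dyson index $\beta>0$. It is a
weighted sum over partitioned permutations that satisfy the separation
condition of Mingo, Speicher, and Tan. As applications we find all the
cumulants of the square of a Gaussian $\beta$-ensemble, and a formula
without cancellations for finite free and high temperature cumulants of
powers.
\end{abstract}

\maketitle

\section{Introduction}

A formula for cumulants with products as entries lets one compute with
cumulants without going back to moments. For classical cumulants the
formula is due to Leonov and Shiryaev \cite{ls}, and for free cumulants to
Krawczyk and Speicher \cite{ks}. Mingo, Speicher, and Tan
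\cite[Theorem 3]{mst} found it for the second order cumulants of
\cite{cmss}, and identified the condition that governs it: the Kreweras
complement must separate the last factors of the products. This was
extended to the third order by Arizmendi, Mu\~noz George, and Sigarreta
\cite{ams}, and to all orders by Mu\~noz George \cite{mg}. C\'ebron and
Mingo \cite[Theorem 8.1]{cm} have a formula for real infinitesimal
cumulants.

The free versions describe the leading term, or the first correction, for
$N\times N$ matrices of Dyson index $\beta=2$ or $\beta=1$. We shall give a
formula that is exact in $N$ and valid for all $\beta>0$. For general
$\beta$ no invariant matrix model is available, so there are no matrix
entries to which the formula of \cite{ls} could be applied. One has only a
list of eigenvalues, and the products we consider are those in the algebra
which it generates.

Let us first recall what the cumulants are. Throughout we put
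\[
\alpha=\frac2\beta,\qquad b=\alpha-1,\qquad
\ep=\frac{\alpha}{N^2},\qquad \delta=\frac bN .
\]
Let $\lambda=(\lambda_1,\dots,\lambda_N)$ be a random vector with moments
of all orders. We think of it as the spectrum of a matrix $a$, and write
$f(a)$ for $(f(\lambda_i))_i$ and $\Tr f(a)$ for $\sum_i f(\lambda_i)$.
With $C_\ell$ the $\ell^{th}$ classical cumulant, the moments of order
$\ell$ are
\begin{equation}\label{moments}
\phi_\ell(A_1,\dots,A_\ell)=\alpha^{1-\ell}N^{\ell-2}\,
C_\ell(\Tr A_1,\dots,\Tr A_\ell),\qquad A_i\in\bC[a].
\end{equation}
The Dunkl operators in the variables $x_1,\dots,x_N$ are
\[
D_i=\alpha\,\partial_i+\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j},
\]
where $s_{ij}$ exchanges $x_i$ and $x_j$. The Bessel function
$\cB_\lambda(x)$ is the symmetric power series with constant term $1$ such
that $F(D)\cB_\lambda=F(\lambda)\cB_\lambda$ for all symmetric polynomials
$F$. For $\beta=1$ or $2$ it is the integral of
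$\exp(\alpha^{-1}\Tr(xU\lambda U^*))$ over the orthogonal or unitary group.
Let $Z_a=\E\,\cB_\lambda$, as a formal series, and write
\begin{equation}\label{bessel}
\log Z_a(x)=\frac1\alpha\sum_{\nu\neq\emptyset}
N^{2-\ell(\nu)-|\nu|}\,\kappa_\nu(a)\,\frac{p_\nu(x)}{z_\nu}.
\end{equation}
Here $\nu$ is an integer partition with $\ell(\nu)$ parts, $p_\nu$ is the
product of power sums, and $z_\nu$ is the order of the centralizer of a
permutation of type $\nu$. This determines $\kappa_\nu(a)$ for
$|\nu|\le N$; we call it a cumulant of order $\ell(\nu)$.

These cumulants linearize $\beta$-addition, under which the series $Z_a$
are multiplied; see \cite{gm}, \cite{bcg}, \cite{y}. For $\beta=2$ they are
normalized versions of the finite $N$ cumulants of \cite{cc}, \cite{cmss}.
Their limits are the higher order free cumulants, and their expansions in
$1/N$ give the cumulants of higher genus of \cite{bcgls}.

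We shall work with an equivalent combinatorial definition. Let $\cP(n)$ be
the partitions of $[n]=\{1,\dots,n\}$, with largest element $1_n$. We write
$\#$ for the number of cycles or blocks, and $|\sigma|=n-\#(\sigma)$ for
$\sigma\in S_n$. Permutations are composed from right to left. We obtain
$\sigma|_{[m]}$ by deleting the points larger than $m$ from the cycles of
$\sigma$. A permutation \textit{separates} a set if no cycle contains two
of its points.

A \textit{partitioned permutation} is a pair
$(\cV,\sigma)\in\cP(n)\times S_n$ with each cycle of $\sigma$ inside a
block of $\cV$. We put $\kappa_{(\cV,\sigma)}=\prod_{V\in\cV}
\kappa_{\mu(V)}$, where $\mu(V)$ is the cycle type of $\sigma$ on $V$.
Finally $\gamma_\nu$ is the permutation
$(1,\dots,\nu_1)(\nu_1+1,\dots,\nu_1+\nu_2)\cdots$.

\begin{definition}\label{weight}
Let $\gamma\in S_n$ and $0\le r\le n$. Let $\cS_r(\gamma)$ be the set of
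partitioned permutations $(\cV,\sigma)$ such that $\cV\vee\gamma=1_n$ and
$\sigma^{-1}\gamma$ separates $[r]$. The \textit{genus} $g$ of
$(\cV,\sigma)$ is given by
\[
2g=|\sigma^{-1}\gamma|+\#(\sigma)-\#(\gamma)-2\#(\cV)+2 .
\]
A \textit{loop} is a cycle $L$ of $\sigma^{-1}\gamma$ disjoint from $[r]$.
If $m$ is the least point of $L$, let $d(L)+1$ be the length of the cycle
through $m$ of $\gamma|_{[m]}\cdot(\gamma^{-1}\sigma)|_{[m]}$. The
\textit{weight} of $(\cV,\sigma)\in\cS_r(\gamma)$ is
\[
w(\cV,\sigma)=\ep^{g}\prod_{\text{loops }L}\bigl(1+\delta\,d(L)\bigr).
\]
\end{definition}

In terms of the length $|(\cV,\sigma)|=n-2\#(\cV)+\#(\sigma)$ we have
$2g=|(\cV,\sigma)|+|\sigma^{-1}\gamma|-|(1_n,\gamma)|$. So $g\ge0$ by the
triangle inequality \cite[Lemma 4.7]{cmss}, and $g=0$ is the definition of
a non-crossing partitioned permutation. Comparing signs of permutations
shows that $g$ is an integer.

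\begin{definition}\label{cumulants}
Let $\cA$ be a unital algebra with symmetric multilinear functionals
$\phi_\ell$, $\ell\geq1$, which are tracial in each argument. Regard $\ep$
and $\delta$ as indeterminates. For $A\in\cA$ we define $\kappa_\nu(A)$ by
the equations
\begin{equation}\label{mc}
\phi_\ell(A^{\nu_1},\dots,A^{\nu_\ell})=
\sum_{(\cV,\sigma)\in\cS_0(\gamma_\nu)}
w(\cV,\sigma)\,\kappa_{(\cV,\sigma)}(A).
\end{equation}
Then $\kappa_\nu(A)$ is a homogeneous polynomial in $A$ of degree
$r=|\nu|$. We write $\kappa_\nu(A_1,\dots,A_r)$ for the corresponding
symmetric multilinear form.
\end{definition}

A term with $\cV=1_n$ and $g=0$ has either $\sigma=\gamma_\nu$ or
$\#(\sigma)<\ell$. Thus in each degree (\ref{mc}) is a linear system which
is unitriangular modulo $(\ep,\delta)$, and it has a unique solution over
$\bC(\ep,\delta)$. Proposition \ref{equivalence} will show that it agrees
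with (\ref{bessel}). The first equations are $\phi_1(a)=\kappa_1$ and
\begin{align*}
\phi_1(a^2)&=(1+\delta)\kappa_2+\kappa_1^2+\ep\kappa_{1,1},\\
\phi_2(a,a)&=\kappa_{1,1}+\kappa_2 .
\end{align*}
Solving them already introduces the denominator $1+\delta-\ep$, and new
denominators appear in higher degrees. So it is not clear in advance that
a product formula with polynomial weights exists.

When $\delta=0$ the weight does not depend on the order of the points. In
this case we may also define multilinear cumulants $\hk_\nu$ of
non-commuting entries, by
\begin{multline}\label{mcnc}
\phi_\ell(a_1\cdots a_{\nu_1},\,a_{\nu_1+1}\cdots a_{\nu_1+\nu_2},\dots)\\
=\sum_{(\cV,\sigma)\in\cS_0(\gamma_\nu)}
\ep^g\,\hk_{(\cV,\sigma)}(a_1,\dots,a_n),
\end{multline}
where the entries of each block are read along the cycles of $\sigma$. The
symmetrization of $\hk_\nu$ is $\kappa_\nu$. For $\ep=0$ these are the
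cumulants of \cite[Definition 7.4]{cmss}.

When $\delta\ne0$ the order in which the products are taken apart matters,
and we have to sum over the possible orders.

\begin{notation}\label{forests}
Let $n_1,\dots,n_k\ge2$. For $B\subset[k]$ put
$\|B\|=\sum_{j\in B}(n_j-1)$, and let $n=r+\|[k]\|$. An \textit{insertion
sequence} is a sequence $u=(u_{r+1},\dots,u_n)$ with $1\le u_m<m$. For
$\pi\in S_r$ we put
\[
\pi_u=(n,u_n)\cdots(r+1,u_{r+1})\,\pi\in S_n .
\]
Thus $\pi_u$ is made by inserting each new point $m$, in turn, just before
$u_m$ in its cycle.

Let $\cW\in\cP(k)$ have blocks $B_1,\dots,B_l$, listed by increasing
largest element. Cut $\{r+1,\dots,n\}$ into consecutive intervals of
lengths $\|B_1\|,\dots,\|B_l\|$. We say $u$ is \textit{adapted} to $\cW$ if
it is constant on each interval. Let
\[
c(\cW)=\prod_{B\in\cW}\Bigl((-1)^{|B|-1}(|B|-1)!
\prod_{j\in B,\ j\ne\max B}n_j\Bigr),
\]
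and let $c(u)$ be the sum of $c(\cW)$ over the $\cW$ to which $u$ is
adapted.
\end{notation}

\begin{theorem}\label{main}
Let $\nu$ be a partition of $r$ and let $\pi=\gamma_\nu$.

\smallskip\noindent
$(i)$ Let $a\in\cA$, $k\le r$, and $n_1,\dots,n_k\ge2$. For arbitrary $\ep$
and $\delta$,
\begin{multline}\label{main-eq}
\kappa_\nu(a^{n_1},\dots,a^{n_k},a,\dots,a)\\
=\frac{(r-k)!}{r!}\sum_u c(u)
\sum_{(\cV,\sigma)\in\cS_r(\pi_u)}w(\cV,\sigma)\,\kappa_{(\cV,\sigma)}(a),
\end{multline}
where $u$ runs over the insertion sequences.

\smallskip\noindent
$(ii)$ When $\delta=0$ the sum over $u$ is not needed and the factors need
not commute. Let $n_1,\dots,n_r\ge1$ have sum $n$, and let
$A_1=a_1\cdots a_{n_1}$, $A_2=a_{n_1+1}\cdots a_{n_1+n_2}$, and so on. Let
$\gamma\in S_n$ be obtained from $\pi$ by replacing each point $i$ by the
indices of the factors of $A_i$. Then
\begin{equation}\label{main-nc}
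\hk_\nu(A_1,\dots,A_r)=\sum_{(\cV,\sigma)}\ep^g\,
\hk_{(\cV,\sigma)}(a_1,\dots,a_n),
\end{equation}
where $\cV\vee\gamma=1_n$ and $\sigma^{-1}\gamma$ separates
$\{n_1,n_1+n_2,\dots,n\}$.
\end{theorem}

The substance of the theorem is $(i)$. Part $(ii)$ is elementary and is
included to connect $(i)$ with the earlier results. At $\ep=0$ it is the
formula of \cite{mg}, and when also $\ell(\nu)=2$ it is
\cite[Theorem 3]{mst}.

\begin{corollary}\label{integral}
If $f\in\bZ[x]$ and $f(0)=0$, then $\kappa_\nu(f(a))$ is a polynomial with
integer coefficients in $\ep$, $\delta$, and the cumulants of $a$.
\end{corollary}

So all the denominators cancel, and we may give $\ep$ and $\delta$ any
numerical values. The formula then turns any solution of (\ref{mc}) for $a$
into a solution for $f(a)$. In particular it holds for the cumulants in
(\ref{bessel}) whenever $r\le N$, even if $n>N$. If $N$ and $\beta N$ tend
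to infinity then $\ep,\delta\to0$, and we recover the formulas of
\cite{mst} and \cite{mg} for $f(a)$, whatever the value of $\beta$.

For example, let $\nu=(2)$ and $n_1=n_2=2$. Then $c(u)=1$ if $u_3\ne u_4$
and $c(u)=-1$ if $u_3=u_4$. Collecting terms gives
\begin{align*}
\kappa_2(a^2)={}&\bigl((1+2\delta)(1+3\delta)+2\ep\bigr)\kappa_4
+(1+2\delta)(4\kappa_1\kappa_3+\kappa_2^2)+4\kappa_1^2\kappa_2\\
&+\ep(1+2\delta)(4\kappa_{3,1}+\kappa_{2,2})
+4\ep(2\kappa_1\kappa_{2,1}+\kappa_2\kappa_{1,1})+4\ep^2\kappa_{2,1,1}.
\end{align*}

Section 2 translates the Dunkl operators into walks on permutations, and
section 3 contains the proof of the theorem. In sections 4 and 5 we work
out two examples. Section 6 discusses the question we have not been able
to settle, namely whether the collected coefficients are always
non-negative.

\section{preliminaries on permutations and Dunkl operators}

In this section $N\geq1$ is an integer and $\alpha>0$. We regard $S_{m-1}$
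as a subgroup of $S_m$, and $(m,m)$ denotes the identity.

\begin{definition}
Let $\sigma\in S_{m-1}$ and $u\in[m]$. A \textit{step} from $\sigma$ with
\textit{root} $u$ consists of choosing $j\in[m]$ and passing to
$(m,u)\,\sigma\,(j,m)\in S_m$. Let $O$ be the cycle of $(m,u)\sigma$
through $m$. The weight of the step is
\[
N+b(|O|-1)\ \text{ if }j=m,\qquad
1\ \text{ if }j\in O\setminus\{m\},\qquad
\alpha\ \text{ if }j\notin O .
\]
A \textit{walk} is a sequence of steps, and its weight is the product of
their weights.
\end{definition}

Weights of this kind occur in Hanlon's Markov chain \cite{h}. The
factorization in the next proof is that of Jucys \cite{j}.

\begin{lemma}\label{walks}
Let $\pi\in S_r$, let $u_m\in[m]$ for $r<m\le n$, and put
$\gamma=(n,u_n)\cdots(r+1,u_{r+1})\pi$. Taking the endpoint is a bijection
from the walks from $\pi$ with roots $u_{r+1},\dots,u_n$ onto the
$\sigma\in S_n$ for which $\sigma^{-1}\gamma$ separates $[r]$. The walk
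ending at $\sigma$ has weight
\[
W_r(\gamma,\sigma)=\alpha^h\prod_{\text{\rm loops }L}(N+b\,d(L)),
\qquad 2h=|\sigma^{-1}\gamma|+\#(\gamma)-\#(\sigma).
\]
\end{lemma}

\begin{proof}
Multiplying an element of $S_{m-1}$ on the right by $(j,m)$ inserts $m$
after $j$, or adds $m$ as a fixed point if $j=m$. Hence each $\rho\in S_n$
is uniquely of the form $(j_1,1)\cdots(j_n,n)$ with $j_m\in[m]$. The
product of the first $m$ factors is $\rho|_{[m]}$, and $j_m=m$ if and only
if $m$ is the least point of its cycle. In particular $\rho$ separates
$[r]$ if and only if the first $r$ factors are trivial.

The walk with choices $j_{r+1},\dots,j_n$ ends at $\sigma=\gamma\rho$,
where $\rho=(j_{r+1},r+1)\cdots(j_n,n)$. This gives the bijection. The
position of the walk in $S_m$ is $\gamma|_{[m]}\,\rho|_{[m]}$, so the steps
with $j_m=m$ contribute the factors $N+b\,d(L)$. There are $|\rho|$ other
steps. Each either splits a cycle and has weight $1$, or joins two cycles
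and has weight $\alpha$. The number of joins minus the number of splits is
$\#(\gamma)-\#(\sigma)$, so there are $h$ joins.
\end{proof}

\begin{notation}
Given numbers $\kappa_\nu$ we put
\begin{equation}\label{K}
\tk_\nu=\alpha^{\ell(\nu)-1}N^{2-\ell(\nu)-|\nu|}\kappa_\nu,
\qquad K(\sigma)=\sum_{\cV\ge\sigma}\tk_{(\cV,\sigma)},
\end{equation}
with $K=1$ on $S_0$. Let $q_\nu=p_\nu/(\alpha^{\ell(\nu)}z_\nu)$. For any
class function $K$ on the disjoint union of the groups $S_r$, let
$Z_K=\sum_\nu K(\nu)q_\nu$. If $K$ is given by (\ref{K}), the exponential
formula shows that $\log Z_K=\sum_\nu\tk_\nu q_\nu$, which is the right
side of (\ref{bessel}).
\end{notation}

\begin{lemma}\label{factor}
Let $(\cV,\sigma)$ be a partitioned permutation such that
$\sigma^{-1}\gamma$ separates $[r]$.
\begin{enumerate}
\item $W_r(\gamma,\sigma)\tk_{(\cV,\sigma)}$ is the product of the
corresponding quantities for the blocks of $\cV\vee\gamma$, each with the
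order inherited from $[n]$.
\item If $\cV\vee\gamma=1_n$ and $\ell=\#(\gamma)$, then
\[
W_r(\gamma,\sigma)\,\tk_{(\cV,\sigma)}
=\alpha^{\ell-1}N^{2-\ell-r}\,w(\cV,\sigma)\,\kappa_{(\cV,\sigma)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A block of $\cV\vee\gamma$ is invariant under $\gamma$ and $\sigma$. So
$d(L)$ can be computed inside the block containing $L$, and $h$ is additive
over the blocks. This proves (1).

For (2), note that there are $s=n-r-|\sigma^{-1}\gamma|$ loops. Take a
factor $N$ out of each of them. The exponent of $\alpha$ on the left is
then $h+\#(\sigma)-\#(\cV)=g+\ell-1$, and the exponent of $N$ is
$s+2\#(\cV)-\#(\sigma)-n=2-\ell-r-2g$.
\end{proof}

We need the following facts from \cite{d}; see also \cite[\S2]{r}. The
$D_i$ commute. The form $\langle F,G\rangle=(F(D)G)(0)$ on real polynomials
is symmetric, positive definite, and $S_N$-invariant, and polynomials that
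are homogeneous of different degrees are orthogonal. Consequently
\begin{equation}\label{adjoint}
\langle x_iF,G\rangle=\langle F,D_iG\rangle,\qquad
\langle D_iF,G\rangle=\langle F,x_iG\rangle .
\end{equation}
We extend the form bilinearly and allow $G$ to be a formal series. Then
$Z_a$ is the unique symmetric series with
$\langle F,Z_a\rangle=\E F(\lambda)$ for all symmetric $F$.

Let $H(\sigma,u)$ be a function of a permutation and one of its points,
invariant under conjugation. We write its value as $H(l,\nu)$, where $l+1$
is the length of the cycle through $u$ and $\nu$ is the type of the other
cycles. Put $Y^i_H=\sum_{l\geq0,\,\nu}H(l,\nu)\,x_i^l\,q_\nu$.

The next lemma restates a known calculation in terms of steps. The
operator in (2) is a form of the Lax operator of Nazarov and Sklyanin
\cite{ns}; see also \cite{sv} and \cite{cd}.

\begin{lemma}\label{dunkl}
\begin{enumerate}
\item $D_iZ_K=Y^i_H$, where $H(\sigma,u)=K(\sigma)$.
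\item $D_iY^i_H=Y^i_{H'}$, where $H'(\sigma,u)$ is the weighted sum of
$H(\sigma',u)$ over the steps $\sigma\to\sigma'$ with root $u$.
\item $\sum_ix_iY^i_H=\alpha Z_{K'}$, where
$K'(\sigma)=\sum_uH(\sigma,u)$.
\item $\sum_iY^i_H=Z_{K''}$, where $K''(\sigma)$, for $\sigma\in S_{m-1}$,
is the weighted sum of $H(\sigma',m)$ over the steps $\sigma\to\sigma'$
with root $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mult_j(\nu)$ be the multiplicity of $j$ in $\nu$. If $j$ is a part of
$\nu$ then $z_\nu=j\mult_j(\nu)z_{\nu\setminus j}$. Therefore
\[
\alpha\,\partial_iq_\nu=\sum_jx_i^{j-1}q_{\nu\setminus j},\qquad
p_j\,q_{\nu\setminus j}=\alpha j\mult_j(\nu)\,q_\nu,
\]
the sum being over the distinct parts. The first identity gives (1). The
second, with $p_0=N$, gives (3) and (4), because $j\mult_j(\nu)$ is the
number of points in cycles of length $j$.

For $l\geq1$ we have
\[
\sum_{j\ne i}\frac{x_i^l-x_j^l}{x_i-x_j}
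=(N-l)x_i^{l-1}+\sum_{j=1}^{l-1}x_i^{l-1-j}p_j .
\]
Hence
\[
D_i(x_i^lq_\nu)=(N+bl)x_i^{l-1}q_\nu
+\sum_{j=1}^{l-1}x_i^{l-1-j}p_jq_\nu
+\sum_jx_i^{l+j-1}q_{\nu\setminus j},
\]
where only the last sum is present if $l=0$. So $D_iY^i_H=Y^i_{H'}$ with
\begin{align*}
H'(l,\nu)={}&(N+b(l+1))H(l+1,\nu)+\sum_{j=1}^{l+1}H(l+1-j,\nu\cup j)\\
&+\alpha\sum_jj\mult_j(\nu)\,H(l+1+j,\nu\setminus j).
\end{align*}
Now compare this with a step with root $u$. The cycle $O=(u,\dots,m)$ has
$l+2$ points. Choosing $m$ gives the first term. Choosing one of the other
$l+1$ points of $O$ splits off a cycle which avoids $u$, and each length
$1,\dots,l+1$ occurs once. Choosing a point of another cycle joins that
cycle to $O$. These give the two sums.
\end{proof}

\begin{proposition}\label{equivalence}
Let $(\kappa_\nu)$ be arbitrary and let $K$ be given by $(\ref{K})$. Define
$\E F(\lambda)=\langle F,Z_K\rangle$ for symmetric $F$, and define
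$\phi_\ell$ by $(\ref{moments})$. Then $(\ref{mc})$ holds for $A=a$, with
cumulants $\kappa_\nu$.
\end{proposition}

\begin{proof}
By (1), (2), and (4) of Lemma \ref{dunkl}, $\sum_iD_i^mZ_K=Z_{K'}$, where
$K'(\pi)$, for $\pi\in S_r$, is the weighted sum of $K$ over the endpoints
of the walks of $m$ steps from $\pi$ with all roots equal to $r+1$. Apply
this for each part of $\nu$ and take the constant term, which is the value
on $S_0$. For the resulting roots the permutation $\gamma$ of Lemma
\ref{walks} is $\gamma_\nu$. Thus
\[
\E\,p_\nu(\lambda)=\sum_{\sigma}W_0(\gamma_\nu,\sigma)K(\sigma)
=\sum_{(\cV,\sigma)}W_0(\gamma_\nu,\sigma)\,\tk_{(\cV,\sigma)} .
\]
Group the terms according to $\cV\vee\gamma_\nu$, viewed as a partition of
the cycles of $\gamma_\nu$. By Lemma \ref{factor}(1) the result is the
classical moment-cumulant relation. So
$C_\ell(p_{\nu_1},\dots,p_{\nu_\ell})$ is the sum of the terms with
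$\cV\vee\gamma_\nu=1_n$. Now use Lemma \ref{factor}(2) with $r=0$.
\end{proof}

\section{proof of the main theorem}

The plan is to write the substitution $a\mapsto f(a)$ as a product of
infinitesimal substitutions, and to show that each of these acts on the
cumulants by a walk. For $e\ge1$ let $V_e=\sum_ix_i^{e+1}\partial_i$.

For a class function $K$ and $\pi\in S_r$, define $(T_eK)(\pi)$ as follows.
Choose a point $u\in[r]$ and a walk of $e$ steps from $\pi$ with all roots
equal to $u$. Multiply the weight of the walk by the value of $K$ at its
endpoint, and sum over all choices.

\begin{lemma}\label{field}
For symmetric $F$ we have
$\langle V_eF,Z_K\rangle=\langle F,Z_{T_eK}\rangle$.
\end{lemma}

\begin{proof}
As $F$ is symmetric, $D_iF=\alpha\,\partial_iF$. So by (\ref{adjoint})
\[
\langle V_eF,Z_K\rangle
=\frac1\alpha\sum_i\langle x_i^{e+1}D_iF,Z_K\rangle
=\Bigl\langle F,\frac1\alpha\sum_ix_iD_i^{e+1}Z_K\Bigr\rangle .
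\]
Now apply part (1) of Lemma \ref{dunkl}, then part (2) $e$ times, and then
part (3).
\end{proof}

Fix $n_1,\dots,n_k\ge2$. Let $f(x)=x+\sum_jt_jx^{n_j}$, and write
$F\circ f$ for $F(f(x_1),f(x_2),\dots)$. For $S\subset[k]$ put
$t_S=\prod_{j\in S}t_j$. We use Notation \ref{forests} also for partitions
of $S$.

\begin{lemma}\label{ordering}
For any polynomial $F$, the coefficient of $t_S$ in $F\circ f$ is
\[
\sum_{\cW=\{B_1,\dots,B_l\}\in\cP(S)}c(\cW)\,
V_{\|B_l\|}\cdots V_{\|B_1\|}F .
\]
\end{lemma}

\begin{proof}
Let $\Phi=F\circ f$ and let $\Phi_S$ be the coefficient of $t_S$. Then
$\Phi_\emptyset=F$. If $S\neq\emptyset$ let $m=\max S$. By the chain rule,
as power series in $t$,
\[
\frac{\partial\Phi}{\partial t_m}
=\sum_i\frac{x_i^{n_m}}{f'(x_i)}\,\partial_i\Phi .
\]
The coefficient of $t_J$ in $1/f'(x)$ is
$(-1)^{|J|}|J|!\prod_{j\in J}n_jx^{n_j-1}$. Taking the coefficient of
$t_{S\setminus\{m\}}$ we get
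\[
\Phi_S=\sum_{m\in B\subset S}(-1)^{|B|-1}(|B|-1)!
\Bigl(\prod_{j\in B\setminus\{m\}}n_j\Bigr)V_{\|B\|}\Phi_{S\setminus B}.
\]
The lemma follows by induction on $|S|$.
\end{proof}

\medskip\noindent\textit{Proof of Theorem \ref{main} $(i)$:}
We work modulo $t_1^2,\dots,t_k^2$. For any $r\geq1$, $\pi\in S_r$, and
$S\subset[k]$, let $\kappa'_{\pi,S}$ be the double sum in (\ref{main-eq}),
without the prefactor, formed with the exponents $(n_j)_{j\in S}$. We do
not require $|S|\le r$ here. Put $\kappa'_\pi=\sum_St_S\kappa'_{\pi,S}$. We
claim that
\begin{equation}\label{claim}
\kappa_\nu(f(a))=\kappa'_{\gamma_\nu}.
\end{equation}
This suffices, since the coefficient of $t_1\cdots t_k$ on the left is
$r!/(r-k)!$ times the left side of (\ref{main-eq}).

By uniqueness, it is enough to show that the $\kappa'_{\gamma_\nu}$ satisfy
(\ref{mc}) for $A=f(a)$. Expand the left side of that equation by
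multilinearity and use (\ref{mc}) for $a$. What has to be shown is then a
polynomial identity in $\ep$, $\delta$, and the $\kappa_\mu(a)$. The points
$(\alpha/N^2,(\alpha-1)/N)$ with $\alpha>0$ and $N\in\mathbb N$ fill
half-lines on infinitely many distinct lines, so no non-zero polynomial
vanishes on all of them. We may therefore fix such $\alpha$ and $N$, take
arbitrary numbers $\kappa_\mu(a)$, and use the $K$ and $\E$ of Proposition
\ref{equivalence}.

By Lemmas \ref{ordering} and \ref{field}, for every symmetric $F$,
\begin{equation}\label{push}
\E(F\circ f)=\langle F,Z_{K'}\rangle,\qquad
K'=\sum_St_S\sum_{\cW\in\cP(S)}c(\cW)\,T_{\|B_1\|}\cdots T_{\|B_l\|}K .
\end{equation}
Evaluating $T_{\|B_1\|}\cdots T_{\|B_l\|}K$ at $\pi$ means choosing a root
and making $\|B_1\|$ steps, then choosing a root among all the points now
present and making $\|B_2\|$ steps, and so on. The sequences of roots
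obtained are exactly the insertion sequences adapted to $\cW$. By Lemma
\ref{walks},
\begin{equation}\label{disconnected}
K'(\pi)=\sum_{(S,\cW,u,\cV,\sigma)}
t_S\,c(\cW)\,W_r(\pi_u,\sigma)\,\tk_{(\cV,\sigma)},
\end{equation}
where $\cW\in\cP(S)$, $u$ is adapted to $\cW$, and $\sigma^{-1}\pi_u$
separates $[r]$. Call such a quintuple a \textit{configuration} over $\pi$,
and call it connected if $\cV\vee\pi_u$ has one block. Let $\tk'_\pi$ be
the sum of the terms in (\ref{disconnected}) which come from connected
configurations.

To split a configuration into connected ones, rename the new points
$(B,i)$, with $B\in\cW$ and $1\le i\le\|B\|$. They come after the points of
$[r]$ and are ordered lexicographically by $(\max B,i)$. For fixed $B$, the
points $(B,i)$ and their common root lie in one cycle of $\pi_u$. Also each
cycle of $\pi_u$ contains exactly one cycle of $\pi$. Thus the blocks of
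$\cV\vee\pi_u$ determine a partition $\cU\ge\pi$ of $[r]$, and a connected
configuration over $\pi|_U$ for each $U\in\cU$. The sets $S$ of these
configurations are pairwise disjoint.

Conversely, connected configurations with pairwise disjoint sets $S$ fit
together in exactly one way, because the order of the new points is
determined by their names. If the sets are not disjoint, the product of the
$t_S$ is zero. The factor $c(\cW)$ is a product over blocks, and the other
factors are multiplicative by Lemma \ref{factor}(1). Hence
\[
K'(\pi)=\sum_{\cU\ge\pi}\ \prod_{U\in\cU}\tk'_{\pi|_U}.
\]
As $K'$ is a class function, induction shows that $\tk'_\pi$ depends only
on the type of $\pi$. By Lemma \ref{factor}(2),
$\tk'_\pi=\alpha^{\#(\pi)-1}N^{2-\#(\pi)-r}\kappa'_\pi$. So $K'$ arises from
$\kappa'$ by (\ref{K}).

Now apply Proposition \ref{equivalence} to $\kappa'$; it is a polynomial
identity, so the presence of the $t_j$ does no harm. By (\ref{push}) the
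resulting moments are those of $f(a)$. This proves (\ref{claim}). \qed

\medskip\noindent\textit{Proof of Theorem \ref{main} $(ii)$:}
Put $\alpha=1$, $b=0$, and $\ep=N^{-2}$, with $N$ an indeterminate. Define
$K_\sigma(a_1,\dots,a_n)$ from $\hk$ as in (\ref{K}). For $\eta\in S_n$ let
$M_\eta(a_1,\dots,a_n)$ be the sum over $\cU\ge\eta$ of the product over
$U\in\cU$ of $N^{2-\ell}\phi_\ell$, evaluated on the products along the
$\ell$ cycles of $\eta$ in $U$. By Lemma \ref{factor}, (\ref{mcnc}) is
equivalent to
\[
M_\eta=\sum_{\rho\in S_n}N^{\#(\rho)}K_{\eta\rho},
\]
and this system determines $K$.

Relabel the factors so that the last factor of $A_i$ has label $i$. Let
$\tau\in S_n$ be the permutation whose cycles list the factors of the
$A_i$ in order. Then $M_\pi(A_1,\dots,A_r)=M_{\tau\pi}(a_1,\dots,a_n)$ for
every $\pi\in S_r$. By the proof of Lemma \ref{walks}, each $\rho\in S_n$
is uniquely $\rho_1\rho_2$ with $\rho_1\in S_r$ and $\rho_2$ separating
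$[r]$. Moreover $\#(\rho)=\#(\rho_1)+\#(\rho_2)-r$, where the cycles of
$\rho_1$ are counted in $[r]$. By uniqueness,
\[
K_\pi(A_1,\dots,A_r)=\sum_{\rho_2}N^{\#(\rho_2)-r}
K_{\tau\pi\rho_2}(a_1,\dots,a_n).
\]
With $\sigma=\tau\pi\rho_2$ the power of $N$ is $W_r(\tau\pi,\sigma)$.
Expand $K_\sigma$, group the terms according to $\cV\vee\tau\pi$, and apply
Lemma \ref{factor}. This gives (\ref{main-nc}). \qed

\medskip\noindent\textit{Proof of Corollary \ref{integral}:}
The system (\ref{mc}) has coefficients in $\bZ[\ep,\delta]$ and is
unitriangular modulo $(\ep,\delta)$. So it can be solved over
$\bZ[[\ep,\delta]]$, and $\kappa_\nu(f(a))$ is a polynomial in the
$\kappa_\mu(a)$ with coefficients in this ring. By (\ref{main-eq}) and
multilinearity the coefficients also lie in $\mathbb Q[\ep,\delta]$. \qed

\begin{remark}\label{shape}
One can see directly how the signs in (\ref{main-eq}) cancel when
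$\delta=0$. In $\pi_u$ each $i\in[r]$ has been replaced by a string of
$m_i$ points ending in $i$; call $(m_1,\dots,m_r)$ the \textit{shape} of
$u$. When $\delta=0$ the inner sum depends only on the shape. Lemma
\ref{ordering} with $F=x_1\cdots x_r$ gives
\[
\sum_uc(u)\,x_1^{m_1}\cdots x_r^{m_r}
=x_1\cdots x_r\sum_\iota\prod_{j=1}^kx_{\iota(j)}^{n_j-1},
\]
where $\iota$ runs over the injections $[k]\to[r]$. So only the
rearrangements of $(n_1,\dots,n_k,1,\dots,1)$ survive, and (\ref{main-eq})
becomes the symmetrization of (\ref{main-nc}).
\end{remark}

\section{First example -- the square of a Gaussian $\beta$-ensemble}

Let $\lambda$ have density proportional to
$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\,e^{-\beta\sum_i\lambda_i^2/4}$.
The Gaussian integral of the Dunkl kernel (see \cite[\S2]{r}) says that
$\E\,\cB_\lambda(x)=\exp(p_2(x)/2\alpha)$. Also
$\cB_{c\lambda}(x)=\cB_\lambda(cx)$. Thus $a=\lambda/\sqrt N$ has
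$\kappa_2(a)=1$ and all other cumulants zero.

In \cite[\S4]{mst} the second order free cumulants of the square of a
semi-circular operator were shown to be $p\binom{p+q-1}{p}$. We shall see
that this value needs no correction, for any $N$ or $\beta$.

\begin{theorem}
The cumulants of $a^2$ of order three or more vanish, and
\[
\kappa_r(a^2)=1+2^{r-1}\delta,\qquad
\kappa_{p,q}(a^2)=p\binom{p+q-1}{p}.
\]
For all $\beta>0$ and $N\ge1$ we have, as formal power series,
\begin{equation}\label{gauss}
\E\,\cB_{(\lambda_1^2,\dots,\lambda_N^2)}(x)
=\prod_i(1-2x_i)^{-1/2}\prod_{i<j}(1-x_i-x_j)^{-\beta/2}.
\end{equation}
\end{theorem}

\begin{proof}
Use (\ref{main-eq}) with $k=r$ and all $n_j=2$, so that $n=2r$. In a
non-zero term $\sigma$ is a pairing and the blocks of $\cV$ are its cycles.
If there are $s$ loops then $|\sigma^{-1}\pi_u|=r-s$, and the definition of
the genus becomes
\[
2g+\ell(\nu)+s=2 .
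\]
Hence $g=0$, and $(\ell(\nu),s)$ is $(1,1)$ or $(2,0)$. It follows that the
cumulants of order at least three vanish, and that
$\kappa_r(a^2)=c_r+c_r'\delta$ and $\kappa_{p,q}(a^2)=c_{p,q}$ with
constants that depend on neither $N$ nor $\beta$.

The logarithm of the right side of (\ref{gauss}) is
\[
\frac1\alpha\sum_{r\ge1}\frac1r\Bigl((N+2^{r-1}b)\,p_r
+\frac12\sum_{j=1}^{r-1}\binom rj p_j\,p_{r-j}\Bigr).
\]
After replacing $x$ by $x/N$, this is the right side of (\ref{bessel}) with
the cumulants claimed for $a^2$.

Now let $\beta=1$. Then $\lambda$ is the spectrum of a real symmetric
matrix $X$ with independent centred Gaussian entries, of variance $2$ on
the diagonal and $1$ above it. The left side of (\ref{gauss}) is
\[
\E\,e^{\Tr(xX^2)/2}=\E\exp\Bigl(\frac12\sum_ix_iX_{ii}^2
+\frac12\sum_{i<j}(x_i+x_j)X_{ij}^2\Bigr),
\]
which equals the right side. Here $\delta=1/N$, and letting $N\ge r$ vary
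determines $c_r$, $c_r'$, and $c_{p,q}$.

So the cumulants are as claimed for every $\beta$. By Proposition
\ref{equivalence} the two sides of (\ref{gauss}) have the same pairing with
every symmetric polynomial, and so they are equal.
\end{proof}

\begin{remark}
The $r!$ sequences $u$ of shape $(2,\dots,2)$ have $c(u)=1$. Each
contributes one pairing to $\kappa_r(a^2)$, whose loop consists of all the
new points and has $d=r$. These terms alone would give $1+r\delta$. Thus
for $\delta\ne0$ the other shapes cannot be dropped from (\ref{main-eq}).
\end{remark}

\section{Second example -- zero and infinite temperature}

When $\ep=0$ and $\ell(\nu)=1$, only non-crossing partitions occur in
(\ref{mc}) and (\ref{main-eq}), and only first order cumulants. Two cases
have been studied. Letting $\beta\to\infty$ gives $\delta=-1/N$ and the
finite free cumulants of Arizmendi and Perales \cite{ap}. Letting
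$N\to\infty$ with $\beta N/2\to\theta$ gives $\delta=1/\theta$ and, after
rescaling, the high temperature cumulants of Benaych-Georges, Cuenca, and
Gorin \cite{bcg}. For this whole family we can remove the signs.

Let $R(z)=\sum_{m\ge1}\kappa_m(a)z^{m-1}$. On power series in
$z_1,\dots,z_r$ we define
\[
\Delta_i=\bigl(R(z_i)+\nabla_i+\delta\,\partial_i\bigr)
+\sum_{j\ne i}\delta E_{ij}.
\]
Here $\nabla_iz_i^p=z_i^{p-1}$ for $p\ge1$, $\nabla_i1=0$, and
\[
E_{ij}(z_i^pz_j^q)=\sum_{e=0}^{q-1}z_i^e\,z_j^{p+q-1-e},
\]
the other variables being treated as constants. Expand a product of the
$\Delta_i$ by choosing in each factor either the bracket or one of the
$\delta E_{ij}$. Call a term \textit{connected} if the chosen pairs
$\{i,j\}$ form a connected graph on $[r]$.

\begin{theorem}\label{positive}
Let $\ep=0$ and $n_1,\dots,n_r\ge1$. Then
\[
(r-1)!\,\delta^{r-1}\kappa_r(a^{n_1},\dots,a^{n_r})
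\]
is the sum of the connected terms of
$(\Delta_1^{n_1}\cdots\Delta_r^{n_r}1)(0)$. In particular
$\kappa_r(a^{n_1},\dots,a^{n_r})$ has non-negative coefficients as a
polynomial in $\delta$ and the $\kappa_m(a)$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} both sides are polynomials in $\delta$, so we may
take $\delta=-1/N$ with $N\ge r$. Write the series (\ref{bessel}) as
$Z_a=e^{Q/\alpha}$. Then $Z_a^{-1}D_iZ_a=D_i+\partial_iQ$, so
$\langle G,Z_a\rangle$ is a polynomial in $\alpha$ for every polynomial
$G$. We compute its value at $\alpha=0$.

At $\alpha=0$ the operator $D_i+\partial_iQ$ commutes with multiplication
by symmetric polynomials. We may therefore work modulo the ideal generated
by $p_1,p_2,\dots$, whose elements vanish at $0$. Modulo this ideal
$\partial_iQ\equiv R(x_i/N)$.

Let $i\leq r$ and let $M=x_i^pM'$ be a monomial in $x_1,\dots,x_r$, with
$M'$ free of $x_i$. Put $h(x,y)=(x^p-y^p)/(x-y)$. For $j\neq i$,
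\[
\frac{(1-s_{ij})M}{x_i-x_j}=h(x_i,x_j)M'-E_{ij}M,
\]
where the last term is zero if $j>r$. Also
$\sum_{j\ne i}h(x_i,x_j)M'\equiv(N\nabla_i-\partial_i)M$. So in the
variables $z_i=x_i/N$ our operator becomes $\Delta_i$, and
\begin{equation}\label{zero}
\langle x_1^{n_1}\cdots x_r^{n_r},Z_a\rangle\big|_{\alpha=0}
=(\Delta_1^{n_1}\cdots\Delta_r^{n_r}1)(0).
\end{equation}

Let $R[z_B]$ be the divided difference of $R$ at the variables indexed by
$B$. If $j\in B$ and $i\notin B$ then $E_{ij}R[z_B]=R[z_{B\cup\{i\}}]$. By
induction on $r$,
\[
\Delta_1\cdots\Delta_r1=\sum_{\cU\in\cP(r)}\prod_{B\in\cU}
(|B|-1)!\,\delta^{|B|-1}R[z_B],
\]
and $R[z_B]$ has constant term $\kappa_{|B|}(a)$.

Now let $f=\sum_{j=1}^rt_jx^{n_j}$. The cumulants of $f(a)$ are polynomials
in $\alpha$ by Theorem \ref{main}, so the last two formulas apply to
$f(a)$ as well. We have
$\langle F,Z_{f(a)}\rangle=\langle F\circ f,Z_a\rangle$ for symmetric $F$.
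Take for $F$ the $r^{th}$ elementary symmetric polynomial. By
$S_N$-invariance,
\[
\langle x_1\cdots x_r,Z_{f(a)}\rangle
=\langle f(x_1)\cdots f(x_r),Z_a\rangle .
\]
Put $\alpha=0$, take the coefficient of $t_1\cdots t_r$, and divide by
$r!$. We obtain
\[
\sum_{\cU\in\cP(r)}\prod_{B\in\cU}(|B|-1)!\,\delta^{|B|-1}
\kappa_{|B|}\bigl((a^{n_j})_{j\in B}\bigr)
=(\Delta_1^{n_1}\cdots\Delta_r^{n_r}1)(0).
\]
Each term on the right factors over the components of its graph, since
different components involve disjoint sets of variables. The theorem
follows by induction on $r$.
\end{proof}

\section{concluding remarks -- positivity}

Formula (\ref{main-eq}) has signs. We expect that they always disappear
when terms are collected, that is, that
$\kappa_\nu(a^{n_1},\dots,a^{n_r})$ has non-negative coefficients as a
polynomial in $\ep$, $\delta$, and the cumulants of $a$. We have proved
this only in the following cases:
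\begin{enumerate}
\item when just one entry is a proper power, for then $c(u)$ is $0$ or $1$;
\item for the terms free of $\delta$, by Remark \ref{shape};
\item for the terms free of $\ep$ when $\ell(\nu)=1$, by Theorem
\ref{positive}.
\end{enumerate}
The general statement asks for positivity in $b$ of a count of maps in
which three partitions are prescribed: $\nu$, the exponents $n_j$, and the
type of $\sigma$. In this respect it resembles the Matchings-Jack
conjecture of Goulden and Jackson \cite{gj}. We know of no implication
between the two.

\end{document}
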